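\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Sharp lower bound for the Morse index]{Sharp universal lower bound for the Morse index of\\ multiple-end solutions to the planar\\ Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solution of the Allen--Cahn equation in the plane with $2k\ge4$ ends has Morse index at least $2k-3$, whatever the double-well potential. For each $k$, equality holds for a suitable potential. The best previous bound was $k-1$. For the standard quartic potential, it follows that no entire solution has index two. We also prove that the index formula $k(k-1)/2$, which is valid for the sine-Gordon potential, fails for the quartic potential for all large $k$.
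\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $\mathcal W$ be the set of smooth even functions $W:\R\to[0,\infty)$ such that
\[
W(1)=0,\qquad W''(1)>0>W''(0),\qquad W'<0\ \text{ on }(0,1).
\]
The standard example is $W_*(t)=\frac14(1-t^2)^2$. For $W\in\mathcal W$, we study the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\Delta u=W'(u),\qquad |u|<1\qquad\text{in }\R^2 .
\end{equation}
The Morse index $\ind(u)$ is the supremum of the dimensions of spaces of compactly supported Lipschitz functions on which
\[
Q(f)=\int_{\R^2}\bigl(|\nabla f|^2+W''(u)f^2\bigr)
\]
is negative definite.

We identify $\R^2$ with $\mathbb C$, and write $z=x+iy$ and $e^\perp=ie$. Let $H$ solve $H'=\sqrt{2W(H)}$ with $H(0)=0$, and put $\sigma=\int_\R H'^2$. A solution $u$ has \emph{$2k$ ends} if there are distinct unit vectors $e_1,\dots,e_{2k}$, in counterclockwise order, and half-lines $\Gamma_j=\{te_j+c_je_j^\perp:t\ge0\}$ with union $\Gamma$, such that
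\begin{enumerate}
\item[(E1)] $|u(z)|\to1$ as $\dist(z,\Gamma)\to\infty$;
\item[(E2)] $u(te_j+(c_j+s)e_j^\perp)\to(-1)^jH(s)$ as $t\to\infty$, locally uniformly in $s$.
\end{enumerate}
We denote the set of these solutions by $\mathcal M_{2k}(W)$.

The first example with four ends is the saddle solution of Dang, Fife and Peletier \cite{DFP}. Solutions with any even number of ends were constructed in \cite{ACM,dPKPW,KLPW}, and their moduli spaces were studied in \cite{dPKP}. For $W_*$, a solution has finite Morse index if and only if it has finitely many ends. One implication is due to Kowalczyk, Liu and Pacard \cite{KLP1}, and the other to Wang and Wei \cite{WW}. The four-end solutions have index one \cite{KLP1,KLP2}. For larger $k$, the following is known.

\medskip
\noindent{\bf Theorem A.} \emph{Let $u\in\mathcal M_{2k}(W)$.
\begin{itemize}
\item[(1)] \textup{(Mantoulidis \cite{Man})} $\ind(u)\ge k-1$.
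\item[(2)] \textup{(Liu and Wei \cite{LW})} If $W(t)=1+\cos\pi t$, then $\ind(u)=k(k-1)/2$.
\end{itemize}}
\medskip

Part (1) is used to control the singularities of Allen--Cahn min-max limits on surfaces. Part (2) rests on the integrability of the sine-Gordon equation. The number $k(k-1)/2$ counts the crossings of $k$ lines in general position, so it is the natural candidate for the index for every $W$. Two questions arise. What is the optimal lower bound for the index in terms of $k$? Does the formula in (2) hold for the standard potential? To our knowledge both have remained open, the first one already for $k=3$.

Our main result answers the first question.

\begin{theorem}\label{thm:main}
For every $k\ge2$,
\begin{equation}\label{eq:main}
\min_{W\in\mathcal W}\ \min_{u\in\mathcal M_{2k}(W)}\ind(u)=2k-3 .
\end{equation}
The minimum is attained by a solution whose nodal set consists of $k$ lines meeting at equal angles, for the potential
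\begin{equation}\label{eq:Wn}
W_n(t)=\tfrac12e^{-t^2/n}(1-t^{2n})^2
\end{equation}
and every sufficiently large integer $n$.
\end{theorem}

Solutions with two ends are one-dimensional and stable. Together with the results of \cite{KLP1,KLP2,WW} recalled above, Theorem \ref{thm:main} therefore gives the following.

\begin{cor}
Let $W=W_*$. A solution of \eqref{eq:AC} with Morse index $p<\infty$ has at most $p+3$ ends. No solution has Morse index two.
\end{cor}

The next theorem answers the second question negatively. It also shows that the index is still of order at least $k^2$ unless the ends are nearly parallel. For $u\in\mathcal M_{2k}(W)$, let $\Pi(u)$ be the convex polygon with consecutive side vectors $\sigma e_1^\perp,\dots,\sigma e_{2k}^\perp$. This polygon closes up by Lemma \ref{lem:polygon}.

\begin{theorem}\label{thm:quartic}
Let $W=W_*$.
\begin{itemize}
\item[(1)] For $k\ge2$, every $u\in\mathcal M_{2k}(W_*)$ satisfies $\ind(u)\ge\operatorname{Area}(\Pi(u))/\pi$.
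\item[(2)] There are solutions $u_k\in\mathcal M_{2k}(W_*)$ such that
\[
\limsup_{k\to\infty}\frac{\ind(u_k)}{k^2}<\frac12 .
\]
In particular, $\ind(u_k)<k(k-1)/2$ for all large $k$.
\end{itemize}
\end{theorem}

\begin{rem}
The solutions of \cite{KLPW} are close to a four-end solution near each of $k(k-1)/2$ distant points, so their index is at least $k(k-1)/2$. Thus, for $W_*$, the index is not a function of the number of ends.
\end{rem}

\begin{rem}
The potential attaining \eqref{eq:main} depends on $k$. For the fixed potential $W_*$, we do not prove a quadratic lower bound that is uniform over all solutions, because the polygon in Theorem \ref{thm:quartic}(1) can be thin.
\end{rem}

\subsection{Ideas of the proofs}
Theorem A(1) is proved by counting nodal domains of a single derivative of $u$. To gain a factor of two, we use both derivatives at once.

The idea comes from the work of Chen, Long and Zhang \cite{CLZ} on eigenvalue multiplicities. Two solutions $v_1,v_2$ of a Schr\"odinger equation on the sphere have a stream function $S$, defined by $dS=*(v_1\,dv_2-v_2\,dv_1)$. It is shown in \cite[Section 3]{CLZ} that a global maximum of $S$ at which $v_1$ and $v_2$ vanish to order $d$ forces $2d-1$ negative eigenvalues.

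In Section \ref{sec:stream}, we apply this point of view to the Jacobi fields $u_x$ and $u_y$. Their stream function is $-P$, where
\[
P=W(u)-\tfrac12|\nabla u|^2
\]
is the Modica function. Modica's inequality \cite{Mod} says that $P>0$, and $P$ tends to zero at infinity. So infinity is a global maximum of the stream function. Since $\nabla u$ has degree $1-k$ on large circles, this maximum has order $d=k-1$, and $2d-1=2k-3$.

In \cite{CLZ}, the negative directions come from a double Moutard transformation and a rescaling at the maximum point. Here there is no local model at infinity to rescale to. In Section \ref{sec:lower}, we instead construct test functions $F\cdot\nabla u$ directly. The vector field $F$ solves a Beltrami equation which is elliptic exactly because $P>0$. A Riemann--Hilbert problem on a superlevel set of $P$ provides $2d-1$ such fields, and they extend to the exterior at no cost.

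In Section \ref{sec:sharp}, we prove sharpness. For a symmetric solution, $P$ and the argument of $\nabla u$ are global coordinates on the punctured plane. When $W$ is nearly constant on $(-1,1)$, Hardy's inequality in these coordinates leaves exactly $2d-1$ negative Fourier modes. The choice \eqref{eq:Wn} is suggested by the correspondence between planar free boundary problems and minimal surfaces \cite{Tra}, and by the index $2d-1$ of the Gauss map $z^d$ \cite{MR}.

Section \ref{sec:quartic} treats $W_*$. The lower bound relates the integral of $P$ to the index through the isoperimetric inequality of \cite{KNPP}. The upper bound is a semiclassical count for the symmetric solutions.

\section{The Modica function as a stream function}\label{sec:stream}

Let $k\ge2$, $d=k-1$ and $u\in\mathcal M_{2k}(W)$. Put
\[
w=u_x+iu_y,\qquad \rho=|w|,\qquad P=W(u)-\tfrac12\rho^2 .
\]
Modica \cite{Mod} proved that $P\ge0$. Caffarelli, Garofalo and Segala \cite{CGS} proved that $u$ is one-dimensional if $P$ vanishes somewhere, and (E2) excludes this. Hence $P>0$. By elliptic estimates, the convergence in (E2) also holds for derivatives. Therefore $P\to0$ at infinity.

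Using \eqref{eq:AC}, we find $P_x=u_xu_{yy}-u_yu_{xy}$ and $P_y=u_yu_{xx}-u_xu_{xy}$. In other words,
\begin{equation}\label{eq:stream}
u_x\nabla u_y-u_y\nabla u_x=\nabla^\perp P:=(-P_y,P_x).
\end{equation}
Where $w=\rho e^{i\theta}\ne0$, this gives
\begin{equation}\label{eq:conj}
\rho^2\nabla\theta=\nabla^\perp P,\qquad \dv(\rho^{-2}\nabla P)=0 .
\end{equation}

We shall use the following standard consequence of the maximum principle:
\begin{equation}\label{eq:decay}
0\le v\le 1,\quad \Delta v\ge c^2v\ \text{ in }B_R(z)\quad\Longrightarrow\quad v(z)\le Ce^{-cR/2}.
\end{equation}
Applied to $1-|u|$, it shows that $W(u)$ decays exponentially in $\dist(z,\Gamma)$.

Let $\alpha_j$ be the counterclockwise angle from $e_j$ to $e_{j+1}$, and let $b_j$ be the unit vector bisecting it. The next lemma is the known balancing formula (see \cite{Gui,dPKP}), expressed through the convex potential of the stress tensor.

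\begin{lemma}\label{lem:polygon}
There is a smooth strictly convex function $U$ whose Hessian is
\[
T=P\,I+\nabla u\otimes\nabla u .
\]
The limits $p_j=\lim_{r\to\infty}\nabla U(rb_j)$ exist, and $p_j-p_{j-1}=\sigma e_j^\perp$. In particular, $\sum_je_j=0$ and $\alpha_j<\pi$ for every $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:stream}, the rows of $T$ are gradients. Since $T$ is symmetric, it is a Hessian. Its eigenvalues satisfy $0<P\le P+\rho^2\le2W(u)$. Thus $T$ decays exponentially in $\dist(z,\Gamma)$, and the limits $p_j$ exist.

Integrate $T$ along the circular arc from $rb_{j-1}$ to $rb_j$. By (E2) and dominated convergence, the integral tends to $\int_\R H'^2e_j^\perp=\sigma e_j^\perp$. Summing over $j$ gives $\sum_je_j=0$. Four or more distinct unit vectors with sum zero cannot lie in a closed half-plane. Hence $\alpha_j<\pi$.
\end{proof}

\begin{lemma}\label{lem:degree}
The function $w$ has no zeros outside a compact set, and its winding number on large circles is $-d$.
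\end{lemma}

\begin{proof}
Fix $j$, and write $b=b_j$, $\alpha=\alpha_j$ and $v=(-1)^j\partial_bu$. Then $\Delta v=W''(u)v$. Set
\[
s_1=z\cdot e_j^\perp-c_j,\qquad s_2=c_{j+1}-z\cdot e_{j+1}^\perp,\qquad G_L=\{s_1>L,\ s_2>L\}.
\]
We have $b\cdot\nabla s_1=b\cdot\nabla s_2=\sin(\alpha/2)\in(0,1)$, and
\begin{equation}\label{eq:mins}
\min\{s_1,s_2\}\le\sin(\alpha/2)\,z\cdot b+C .
\end{equation}
Choose $0<\kappa_-<\sqrt{W''(1)}<\kappa_+$ with $\kappa_+\sin(\alpha/2)<\kappa_-$. By (E1), we can fix $L>0$ so that $\kappa_-^2\le W''(u)\le\kappa_+^2$ in $G_L$. By (E2), there is $c>0$ such that $v\ge c$ on $\overline{G_0}\setminus G_L$ outside a compact set.

For $A$ large, the two functions
\[
c\,e^{-\kappa_+s_i}-A\,e^{-\kappa_-z\cdot b},\qquad i=1,2,
\]
are bounded subsolutions of $\Delta v=W''(u)v$ in $G_L$, and they lie below $v$ on $\partial G_L$. By the maximum principle, they lie below $v$ in $G_L$. It follows from \eqref{eq:mins} that $v>0$ on $\overline{G_0}$ outside a compact set. This proves the first assertion.

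Consider the arc of a large circle from $\Gamma_j$ to $\Gamma_{j+1}$. Along it, $(-1)^jw$ stays in the half-plane $\{\zeta:\zeta\cdot b>0\}$. Its directions at the endpoints tend to $e_j^\perp$ and $-e_{j+1}^\perp$. So its argument changes by $\alpha_j-\pi+o(1)$. The sum over $j$ is $2\pi-2k\pi=-2\pi d$.
\end{proof}

\begin{lemma}\label{lem:coord}
Let $K$ be a closed disk, or a point, containing all zeros of $w$, and let $\eps_0=\min_KP$. For $0<\eps<\eps_0$, the set $\{P>\eps\}$ is a smooth Jordan domain containing $K$. Moreover,
\[
(\theta,P):\{P<\eps_0\}\longrightarrow(\R/2\pi d\,\mathbb Z)\times(0,\eps_0)
\]
is a diffeomorphism, and $dP\wedge d\theta=\rho^{-2}|\nabla P|^2\,dx\wedge dy$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, $P$ satisfies the maximum principle outside $K$. Each component of $\{P>\eps\}$ is bounded, so it must contain $K$. The set $\{P<\eps\}$ contains a neighborhood of infinity and has no bounded component. Hence both sets are connected.

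Suppose that $P(z)=\eps$ and $\nabla P(z)=0$. By the Hartman--Wintner theorem \cite{HW}, $P-\eps$ takes alternating signs on at least four sectors at $z$. Join two positive sectors by a path in $\{P>\eps\}$. We obtain a Jordan curve through $z$ which separates two negative sectors, a contradiction. Thus $\eps$ is a regular value. Since the complement of $\{P=\eps\}$ has two components, this level set is a single Jordan curve.

By \eqref{eq:conj}, $\theta$ decreases strictly as this curve is traversed counterclockwise. Its total change is $-2\pi d$ by Lemma \ref{lem:degree}. Finally, $P:\{P<\eps_0\}\to(0,\eps_0)$ is a proper submersion whose gradient flow preserves $\theta$. This gives the diffeomorphism. The formula for the Jacobian follows from \eqref{eq:conj}.
\end{proof}

\section{The lower bound by a Riemann--Hilbert problem}\label{sec:lower}

For a vector field $F=(F_1,F_2)$, we write $\nabla u\cdot dF=u_x\,dF_1+u_y\,dF_2$ and
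\[
\mathcal C(F)=|\nabla u\cdot dF|^2+2P\det DF .
\]
The following identity is the planar form of the second inner variation formula; compare \cite{Le}.

\begin{lemma}\label{lem:inner}
If $F$ is Lipschitz and has compact support, then $Q(F\cdot\nabla u)=\int_{\R^2}\mathcal C(F)$.
\end{lemma}

\begin{proof}
By density, we may assume that $F$ is smooth. Put
\[
f=F\cdot\nabla u,\qquad B=F_1\nabla u_x+F_2\nabla u_y,\qquad Y=F_2\nabla F_1-F_1\nabla F_2 .
\]
Since $\Delta u_x=W''(u)u_x$ and $\Delta u_y=W''(u)u_y$, expanding both sides shows that
\[
|\nabla f|^2+W''(u)f^2=|\nabla u\cdot dF|^2+\dv(fB)+Y\cdot(u_x\nabla u_y-u_y\nabla u_x).
\]
By \eqref{eq:stream}, the integral of the last term is $\int P(\partial_yY_1-\partial_xY_2)=\int2P\det DF$.
\end{proof}

We recall the index theorem for the Riemann--Hilbert problem; see \cite[Chapter IV]{Vek} or \cite[Theorem C.1.10]{MS}. Let $\Omega$ be a smooth Jordan domain, and let $A_1,A_2\in C^\infty(\overline\Omega;\mathbb C)$. Let $\lambda:\partial\Omega\to\mathbb C\setminus\{0\}$ be smooth, with winding number $N\ge0$. Then the solutions $h\in C^\infty(\overline\Omega;\mathbb C)$ of
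\begin{equation}\label{eq:RH}
h_{\bar z}=A_1h+A_2\bar h\ \text{ in }\Omega,\qquad \re(\bar\lambda h)=0\ \text{ on }\partial\Omega
\end{equation}
form a real vector space of dimension $2N+1$.

Fix $\eps$ as in Lemma \ref{lem:coord}. Let $\Omega=\{P>\eps\}$, and let $\tau$ be the counterclockwise unit tangent to $\partial\Omega$.

\begin{lemma}\label{lem:fields}
There is a space $\mathcal F\subset C^\infty(\overline\Omega;\R^2)$ of dimension $2d-1$ such that every nonzero $F\in\mathcal F$ satisfies
\[
\nabla u\cdot\partial_\tau F=0\ \text{ on }\partial\Omega,\qquad\int_\Omega\mathcal C(F)<0 .
\]
\end{lemma}

\begin{proof}
Set
\[
\mu=-\frac{w^2}{2W(u)},\qquad t=|\mu|=1-\frac{P}{W(u)}<1 .
\]
We look for $F=F_1+iF_2$ with
\begin{equation}\label{eq:dF}
dF=\bar h\,d\bar z+\mu h\,dz .
\end{equation}
The right-hand side is closed if and only if $\overline{h_{\bar z}}-\mu h_{\bar z}=\mu_{\bar z}h$. Since $|\mu|<1$, this is equivalent to
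\[
h_{\bar z}=\frac{\bar\mu\,\mu_{\bar z}h+\overline{\mu_{\bar z}h}}{1-|\mu|^2}.
\]
We impose the boundary condition $\re(w\tau h)=0$. This is a problem of the form \eqref{eq:RH} with $\lambda=\overline{w\tau}$, whose winding number is $d-1$. It has $2d-1$ independent solutions. As $\Omega$ is simply connected, each solution determines a field $F$ by \eqref{eq:dF}, normalized to vanish at a fixed point. Let $\mathcal F$ be the space of these fields.

Since $\mu\bar w=-tw$, we have
\[
\nabla u\cdot dF=\re(\bar w\,dF)=(1-t)\re(wh\,dz).
\]
This gives the required boundary condition. Next, $\rho^2=2W(u)t$, $P=W(u)(1-t)$ and $\det DF=-(1-t^2)|h|^2$. Therefore
\[
\mathcal C(F)=2W(u)(1-t)^2\bigl(t-(1+t)\bigr)|h|^2=-\frac{2P^2}{W(u)}|h|^2 ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (the lower bound)]
Let $F\in\mathcal F$. By Lemma \ref{lem:coord}, $\theta$ parametrizes $\partial\Omega$, so we can write $F=\gamma(\theta)$ there. The boundary condition reads $e^{i\theta}\cdot\gamma'(\theta)=0$. Extend $F$ to $\{P\le\eps\}$ by the same formula $F=\gamma(\theta)$. The extension is bounded and locally Lipschitz, it depends linearly on $F$, and it satisfies
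\[
\nabla u\cdot dF=0\qquad\text{outside }\Omega .
\]

Let $\chi_R$ be the logarithmic cutoff which equals one on $B_R$ and zero outside $B_{R^2}$, so that $\int|\nabla\chi_R|^2=2\pi/\log R$. Take $R$ so large that $\overline\Omega\subset B_R$. Outside $\Omega$, we have
\begin{align*}
\nabla u\cdot d(\chi_RF)&=(F\cdot\nabla u)\,d\chi_R,\\
2\det D(\chi_RF)\,dx\wedge dy&=\det(\gamma,\gamma')\,d(\chi_R^2)\wedge d\theta .
\end{align*}
We integrate by parts in the coordinate $P$, which gives
\[
\int_0^\eps P\,\partial_P(\chi_R^2)\,dP=\int_0^\eps(1-\chi_R^2)\,dP .
\]
Hence Lemma \ref{lem:inner} yields
\begin{align*}
Q(\chi_RF\cdot\nabla u)=\int_\Omega\mathcal C(F)&+\int_{\R^2}(F\cdot\nabla u)^2|\nabla\chi_R|^2\\
&+\int_0^{2\pi d}\!\!\int_0^\eps\det(\gamma,\gamma')(1-\chi_R^2)\,dP\,d\theta .
\end{align*}
The second term tends to zero as $R\to\infty$, because $F\cdot\nabla u$ is bounded. The third tends to zero by dominated convergence.

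Since $\mathcal F$ is finite dimensional, the form $F\mapsto Q(\chi_RF\cdot\nabla u)$ is negative definite on $\mathcal F$ for large $R$. In particular, the map $F\mapsto\chi_RF\cdot\nabla u$ is injective. We conclude that $\ind(u)\ge2d-1=2k-3$.
\end{proof}

\section{The sharpness of the lower bound}\label{sec:sharp}

From now on, we use the notation
\[
\alpha=\pi/k,\qquad \cS=\{0<\arg z<\alpha\},\qquad b=e^{i\alpha/2},\qquad\Gamma_j=[0,\infty)\,e^{ij\alpha}.
\]

\subsection{Saddle solutions}
Symmetric solutions were found in \cite{DFP,ACM}. We give a construction which provides the comparison properties we need.

\begin{lemma}\label{lem:saddle}
For $W\in\mathcal W$ and $k\ge2$, there is $u\in\mathcal M_{2k}(W)$ with the following properties.
\begin{enumerate}
\item It is positive in $\cS$, odd across each $\Gamma_j$, and even across their bisectors.
\item In $\cS$, it lies above every continuous weak subsolution which takes values in $[0,1]$ and vanishes on $\partial\cS$.
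\item $u(z)\to1$ as $z\in\cS$ and $\dist(z,\partial\cS)\to\infty$, uniformly in $k$.
\item $\partial_au\ge0$ in $\cS$ for every $a\in\overline\cS$, and the origin is the only critical point of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $M>\max_{[0,1]}|W''|$ and set $u^0=1$. Let $u^{m+1}$ be the bounded solution of
\[
(-\Delta+M)u^{m+1}=Mu^m-W'(u^m)\ \text{ in }\cS,\qquad u^{m+1}=0\ \text{ on }\partial\cS .
\]
By comparison, $u^m$ decreases to a solution $u$ which satisfies (2) and is even across the bisector of $\cS$.

A nonnegative energy minimizer in $B_R$ with zero boundary values has energy $O(R)$, so its maximum tends to one as $R\to\infty$. Its translates, extended by zero, are subsolutions. This proves (3), and $0<u<1$ in $\cS$. Odd reflection extends $u$ to an entire solution, the origin being a removable singularity.

For $a\in\overline\cS$, the function $u(\cdot-a)$ on $a+\cS$, extended by zero, is a subsolution. Hence $\partial_au\ge0$ in $\cS$. The strong maximum principle and Hopf's lemma give $\partial_bu>0$ on $\overline\cS\setminus\{0\}$. This proves (4).

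Finally, for $y>0$, the function $u(x,y)$ increases as $x\to\infty$ to a solution of the one-dimensional equation. The limit vanishes at $y=0$ and tends to one as $y\to\infty$, so it is $H(y)$. Thus $u$ has $2k$ ends.
\end{proof}

We call $u$ the saddle solution. For it, Lemma \ref{lem:coord} applies with $K=\{0\}$ and $\eps_0=W(0)$, so $(\theta,P)$ are coordinates on $\R^2\setminus\{0\}$.

The rays $\Gamma_j$ and their bisectors are level curves of $\theta$, and $P$ decreases along each of them. By symmetry, consecutive rays $\Gamma_j$ differ in $\theta$ by $2\pi d/2k=\pi d/k$. On the half-sector $\{0<\arg z\le\alpha/2\}$, the angle $\theta$ decreases from $\pi/2$ to $\alpha/2$. Hence $u_x\ge0$ and $u_y\ge0$ there.

The equation $\Delta w=W''(u)w$ implies $\Delta\rho=(W''(u)+|\nabla\theta|^2)\rho$. For $\phi\in C_c^\infty(\R^2\setminus\{0\})$, we obtain a form of the Sternberg--Zumbrun identity \cite{SZ}:
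\begin{equation}\label{eq:Qcoord}
Q(\rho\phi)=\int\rho^2\bigl(|\nabla\phi|^2-|\nabla\theta|^2\phi^2\bigr)
=\iint\bigl(\phi_\theta^2+\rho^4\phi_P^2-\phi^2\bigr)\,d\theta\,dP .
\end{equation}

\subsection{Potentials with a flat top}
Fix $k$, and let $u=u_n$ be the saddle solution for the potential $W=W_n$ in \eqref{eq:Wn}. Constants may depend on $k$ but not on $n$. Put
\[
s=\tfrac12-P,\qquad\text{so that}\qquad \rho^2=2s-\bigl(1-2W(u)\bigr).
\]
We have $|\nabla u|\le1$ and $W_n\to\frac12$ in $C^\infty_{\rm loc}(-1,1)$. Thus all derivatives of $u$ are uniformly bounded within distance $1/2$ of $\Gamma$. We also note that
\[
\Psi_n(v):=W_n(1-v/n)\longrightarrow\Psi(v):=\tfrac12(1-e^{-2v})^2\qquad\text{in }C^\infty_{\rm loc}([0,\infty)).
\]

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item For large $n$, we have $P(x,0)\le Cx^{-2}$ for all $x>0$.
\item Given $\eps,\eta>0$, for large $n$ we have
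\[
\rho^4\ge4s^2(1-\eta s^{1/d})\qquad\text{on }\{P\ge\eps\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Proof of (1).} Normalize $U$ by $U(0)=0$ and $\nabla U(0)=0$. On the bisector, $Tb=(W(u)+\rho^2/2)\,b$. Hence $p_j=R_0b_j$, where $R_0=\int_0^\infty b\cdot T(rb)b\,dr$. Lemma \ref{lem:polygon} gives $2R_0\sin(\alpha/2)=\sigma\le2$. Since $W(u(rb))$ is nonincreasing in $r$, it follows that
\begin{equation}\label{eq:Wr}
W(u(rb))\le C/r .
\end{equation}

Choose $\delta\in(0,1)$ such that $\Psi_n'(v)\ge v$ on $[0,\delta]$ for large $n$. By \eqref{eq:Wr} and Lemma \ref{lem:saddle}(4), there is a fixed $R$ such that $v=n(1-u)\le\delta$ on $Rb+\cS$. On this set, $\Delta v=n^2\Psi_n'(v)\ge v$. So \eqref{eq:decay} gives $W(u(rb))\le Ce^{-cr}$.

The function $Z=z\cdot\nabla U-U$ has gradient $Tz$. On the half-sector, $Z_y=xu_xu_y+y(P+u_y^2)\ge0$. Thus $Z(x,0)$ is at most the value of $Z$ at a point of the bisector, and
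\[
\tfrac12x^2P(x,0)\le\int_0^xtP(t,0)\,dt=Z(x,0)\le\int_0^\infty2rW(u(rb))\,dr\le C .
\]

\textbf{Step 2: Proof of (2) near the origin.} It suffices to prove that
\begin{equation}\label{eq:goal}
1-2W(u)\le\eta s^{1+1/d}\qquad\text{on }\{P\ge\eps\}.
\end{equation}
We may pass to a subsequence along which $u_n\to u_\infty$ locally uniformly. The limit is harmonic where $|u_\infty|<1$, and the convergence is smooth on $B_{1/2}$. If $u_\infty$ vanished near the origin, it would vanish identically, contrary to \eqref{eq:Wr}. Since $u_\infty\ge0$ in $\cS$, its leading term at the origin is a positive multiple of $\im z^k$.

Each $u_n$ vanishes on $\Gamma$, so its Taylor polynomial of degree $k$ is a multiple of $\im z^k$. Consequently, on a fixed ball $B_{r_0}$ and for large $n$,
\[
\rho\ge c|z|^d,\qquad |u|\le C|z|^{d+1}.
\]
Using $\rho^2\le2s$, we obtain on this ball
\[
1-2W(u)\le\frac Cnu^2\le\frac Cn|z|^2\rho^2\le\frac Cns^{1+1/d}.
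\]
Moreover, $s\ge s_0>0$ on $\partial B_{r_0}$. The set $\{s<s_0\}$ is connected by Lemma \ref{lem:coord}, so it lies in $B_{r_0}$. This proves \eqref{eq:goal} on $\{s<s_0\}$.

\textbf{Step 3: Proof of (2) away from the origin.} It remains to show that $W(u)\to\frac12$ uniformly on $\{P\ge\eps\}$. Otherwise, along a subsequence, there are points $z_n\in\cS$ such that $P(z_n)\ge\eps$ and $n(1-u(z_n))$ is bounded. These points stay away from $\partial\cS$, because $|\nabla u|\le1$.

The functions $n(1-u(z_n+\cdot/n))$ subconverge to an entire solution $v\ge0$ of $\Delta v=\Psi'(v)$. It satisfies $|\nabla v|\le1$, it is nonincreasing in every direction of $\cS$, and
\begin{equation}\label{eq:blow}
\Psi(v)-\tfrac12|\nabla v|^2\ge\eps\qquad\text{at the origin}.
\end{equation}
By the strong maximum principle, either $v$ is constant or $\partial_bv<0$. In the second case, the linearized form at $v$ is nonnegative. The first equality in \eqref{eq:Qcoord}, written for $v$ and tested with $\chi_R$, then shows that $\nabla v$ has constant direction.

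In both cases, $v$ is a monotone function of one variable and is bounded below. At one end it therefore tends to a zero of $\Psi'$, that is, to $0$. Hence the conserved quantity $\Psi(v)-\frac12|\nabla v|^2$ vanishes, contradicting \eqref{eq:blow}.
\end{proof}

\subsection{Counting the negative directions}

\begin{proof}[\bf Proof of the sharpness in Theorem \ref{thm:main}]
We show that $\ind(u_n)\le2d-1$ for large $n$. Let $\eps<1/32$ be a small number, to be fixed at the end. Take $n$ so large that Lemma \ref{lem:flat} holds with $\eta=1/(8d^2)$.

A point has zero capacity, so it suffices to consider test functions $\rho\phi$ with $\phi\in C_c^\infty(\R^2\setminus\{0\})$. Write
\[
\phi=\sum_{j\in\mathbb Z}\phi_j(s)e^{ij\theta/d},\qquad 0<s<\tfrac12,
\]
and impose the $2d-1$ real conditions $\phi_j(1/4)=0$ for $|j|<d$. We claim that the last integral in \eqref{eq:Qcoord} is then nonnegative. That integral does not change if we add a combination of $\cos\theta$ and $\sin\theta$ to $\phi$. So we may also assume that $\phi_{\pm d}(1/4)=0$.

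\textbf{Step 1: The region $s<1/4$.} Put $\beta=1/d$ and $a(s)=4s^2(1-\eta s^\beta)$. Replacing $\rho^4$ by its lower bound $a(s)$ decouples the Fourier modes. The modes with $|j|\ge d$ contribute nonnegative terms.

For the other modes, let $g(s)=2s(1+\beta s^\beta)$. Then
\[
g'-\frac{g^2}a\ge1+2\beta^2s^\beta-\beta^2s^{2\beta}-8\eta s^\beta\ge1 .
\]
If $|j|<d$, then $\phi_j$ vanishes near $0$ and at $1/4$. Hence
\[
0\le\int_0^{1/4}a\Bigl|\phi_j'+\frac ga\phi_j\Bigr|^2ds\le\int_0^{1/4}\bigl(a|\phi_j'|^2-|\phi_j|^2\bigr)ds .
\]
So this region contributes a nonnegative amount.

\textbf{Step 2: The region $\eps<P<1/4$.} Set
\[
\mathcal E=\iint_{P<1/4}\bigl(\phi_\theta^2+\rho^4\phi_P^2\bigr)\,d\theta\,dP=\int_{\{P<1/4\}}\rho^2|\nabla\phi|^2,
\]
and fix $\kappa$ with $(d/k)^2<\kappa<1$. Note that $\kappa>1/4$, and that $\rho^4\ge1/8$ in this region. The modes with $|j|\le d$ vanish at $s=1/4$, so
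\[
\int|\phi_j|^2\,ds\le\frac1{4\pi^2}\int|\phi_j'|^2\,ds\le\frac\kappa8\int|\phi_j'|^2\,ds .
\]
The modes with $|j|\ge k$ satisfy $\kappa(j/d)^2\ge1$. Therefore
\begin{equation}\label{eq:middle}
\iint_{\eps<P<1/4}\phi^2\,d\theta\,dP\le\kappa\iint_{\eps<P<1/4}\bigl(\phi_\theta^2+\rho^4\phi_P^2\bigr)\,d\theta\,dP .
\end{equation}

\textbf{Step 3: The region $P<\eps$.} The rays $\Gamma_j$ divide each level curve of $P$ into $\theta$-intervals of length $\pi d/k$. On each interval, subtract the affine interpolant of $\phi$ and apply Wirtinger's inequality. This gives
\begin{equation}\label{eq:outer}
\iint_{P<\eps}\phi^2\,d\theta\,dP\le\kappa\iint_{P<\eps}\phi_\theta^2\,d\theta\,dP+C\sum_j\int_{\Gamma_j\cap\{P<\eps\}}\phi^2\,|dP| .
\end{equation}
We estimate the last integral on the positive $x$-axis. The other rays are treated in the same way.

By Lemma \ref{lem:flat}(1), the interval on which $\frac1{16}\le P(x,0)\le\frac18$ has bounded length. So it contains a point $\xi$ with $|P_x(\xi,0)|\ge c$. By the uniform derivative bounds near $\Gamma$, there is a fixed $c_1>0$ with the following two properties.
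\begin{itemize}
\item On the half-strip $A=\{x\ge\xi-c_1,\ |y|\le c_1\}$, we have $P<\frac14$ and $\rho^2\ge\frac14$.
\item On the square $A_0=A\cap\{x\le\xi+c_1\}$, we have $P>\frac1{32}$ and $|\nabla P|\ge c/2$.
\end{itemize}
Using \eqref{eq:middle} and the Jacobian in Lemma \ref{lem:coord}, we get
\[
\int_A|\nabla\phi|^2+\int_{A_0}\phi^2\le C\mathcal E .
\]
Let $\bar\phi(x)$ be the mean of $\phi(x,\cdot)$ over $|y|\le c_1$. Then
\[
\int_\xi^\infty\bigl(\phi(x,0)-\bar\phi(x)\bigr)^2dx\le C\mathcal E,\qquad\bar\phi(x)^2\le C(1+x)\mathcal E .
\]
On the $x$-axis, $P>0$ and $|P_{xx}|\le C$, so $|P_x|\le C\sqrt P$. Also $x\le CP^{-1/2}$ by Lemma \ref{lem:flat}(1). Hence
\[
\int_{\Gamma_0\cap\{P<\eps\}}\phi^2|dP|\le C\sqrt\eps\,\mathcal E+C\mathcal E\int_0^\eps(1+P^{-1/2})\,dP\le C\sqrt\eps\,\mathcal E ,
\]
where $C$ is independent of $n$ and $\eps$.

By \eqref{eq:middle} and \eqref{eq:outer}, the region $P<1/4$ contributes at least $(1-\kappa-C\sqrt\eps)\mathcal E$. This is nonnegative when $\eps$ is small. The claim follows, and so $\ind(u_n)\le2k-3$.
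\end{proof}

\section{The standard potential}\label{sec:quartic}

Throughout this section, $W=W_*$.

\subsection{A quadratic lower bound}
Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} proved that the $p$th nonzero Laplace eigenvalue of any metric on the sphere satisfies $\lambda_p\cdot\mathrm{Area}\le8\pi p$. Hence, if $q>0$ is smooth on the sphere and $-\Delta-q$ has at most $p$ negative eigenvalues, then $\int q\le8\pi p$.

The same holds for $q\ge0$. Indeed, if $q\not\equiv0$ and $0<\delta<1$, then $-\Delta-(1-\delta)q$ has at most $p$ nonpositive eigenvalues, so a small positive constant can be added to $(1-\delta)q$. By conformal invariance and exhaustion, for every smooth $q\ge0$ on $\R^2$,
\begin{equation}\label{eq:mass}
\text{the index of }\int(|\nabla\phi|^2-q\phi^2)\text{ on }C_c^\infty(\R^2)\text{ is at least }\frac1{8\pi}\int q .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:quartic}(1)]
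Let $\omega=1-u^2\in(0,1]$. A direct computation gives
\[
-\Delta\omega+(3u^2-1)\omega=2|\nabla u|^2-\omega^2=-4P .
\]
Therefore
\[
Q(\omega\phi)=\int\bigl(\omega^2|\nabla\phi|^2-4P\omega\phi^2\bigr)\le\int\bigl(|\nabla\phi|^2-4P\omega\phi^2\bigr).
\]
On the other hand, $\det T\le2W(u)P\le P\omega/2$. Since $U$ is convex, the range of $\nabla U$ contains the interior of the convex hull of the points $p_j$. This hull is $\Pi(u)$ by Lemma \ref{lem:polygon}. Now \eqref{eq:mass} gives
\[
\ind(u)\ge\frac1{2\pi}\int P\omega\ge\frac1\pi\int\det T\ge\frac1\pi\operatorname{Area}(\Pi(u)).\qedhere
\]
\end{proof}

\subsection{Periodic solutions}
For $0<m<1$, let $g$ solve $g''=g^3-g$ with $g(0)=0$ and $g'(0)=\sqrt{m/2}$. Then $g'^2=\frac12(g^4-2g^2+m)$. The distance between consecutive zeros of $g$ is the classical elliptic integral
\begin{equation}\label{eq:period}
\ell=\pi\,{}_2F_1\bigl(\tfrac14,\tfrac34;1;m\bigr)=\pi\sum_{j\ge0}a_jm^j,\qquad a_j=\frac{(1/4)_j(3/4)_j}{(j!)^2}.
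\end{equation}
It increases from $\pi$ to $\infty$. We write $g=g_\ell$, with $g_\pi=0$, and set
\[
L_\ell=-\partial_y^2+3g_\ell^2-1,\qquad\Lambda(\ell)=\sqrt{4-3m}-1\in(0,1].
\]

\begin{lemma}\label{lem:periodic}
\begin{enumerate}
\item The negative eigenvalues $\lambda_i$ of $L_\ell$ on the circle of length $2k\ell$ satisfy
\[
\sum_i\sqrt{|\lambda_i|}\le\frac\pi2k\sqrt{\Lambda(\ell)}+1 .
\]
\item $\displaystyle\int_\pi^\infty\sqrt{\Lambda(\ell)}\,d\ell<\frac\pi2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity, we may assume $\ell>\pi$. The spectrum on the circle is the union of the spectra for the conditions $f(y+\ell)=e^{i\pi q}f(y)$, where $q=j/k$ and $-k<j\le k$. Let $\lambda(q)$ be the lowest eigenvalue for this condition.

Since $L_\ell g=2g^3>0$ on $(0,\ell)$, the Dirichlet problem on this interval is positive. So each $q$ contributes at most one negative eigenvalue.

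We next compute $\lambda(1)$ and $\lambda(0)$. The antiperiodic problem splits into two mixed problems on $(0,\ell/2)$. The one with a Dirichlet condition at $0$ is positive, and the other has the positive zero mode $g'$. Thus $\lambda(1)=0$. From $L_\ell1=3g^2-1$ and $L_\ell(g^2)=3g^2-m$, we find that the positive function $\psi=1+\Lambda/3-g^2$ satisfies $L_\ell\psi=-\Lambda\psi$. Hence $\lambda(0)=-\Lambda$, and
\[
\lambda(q)+\Lambda=\inf\frac{\int_0^\ell\psi^2|f'|^2}{\int_0^\ell\psi^2|f|^2},
\]
where $f$ ranges over the nowhere vanishing functions satisfying the condition for $q$.

Let $q\neq0$ and write $f=|f|e^{i\varphi}$. The increment $\Theta$ of $\varphi$ over a period satisfies $|\Theta|\ge\pi|q|$. The function $|f|e^{i\pi\varphi/\Theta}$ is antiperiodic, and its quotient is at most $q^{-2}$ times that of $f$. So $\Lambda\le q^{-2}(\lambda(q)+\Lambda)$, that is,
\[
\lambda(q)\ge-\Lambda(1-q^2).
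\]
Since $\sum_{|j|<k}\sqrt{1-(j/k)^2}\le1+\pi k/2$, part (1) follows.

(2) It suffices to show that $\sqrt\Lambda<e^{-2(\ell-\pi)/\pi}$ for $\ell>\pi$. Equivalently, we need
\begin{equation}\label{eq:series}
\ell/\pi-1<-\tfrac14\log\Lambda\qquad\text{for }0<m<1 .
\end{equation}
Both sides vanish at $m=0$. With $\delta=\sqrt{1-3m/4}$, we have $\Lambda=3(1-m)/(1+2\delta)$. So the derivative of the right-hand side in $m$ is
\[
\frac1{4(1-m)}-\frac1{16}\sum_{j\ge1}\beta_jm^{j-1},\qquad\text{where}\quad\sum_{j\ge1}\beta_jm^{j-1}=\frac1\delta\cdot\frac1{1-\frac23(1-\delta)} .
\]
Here $\beta_1=1$ and $\beta_2=5/8$. Since $1-\delta$ has nonnegative Taylor coefficients, $\beta_j$ is at most the corresponding coefficient $(3/4)^{j-1}$ of $\delta^{-2}$.

We check that $ja_j\le\frac14-\beta_j/16$ for every $j\ge1$.
\begin{itemize}
\item For $j=1$, both sides equal $3/16$.
\item For $j=2$, the two sides are $105/512$ and $108/512$.
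\item For $j=3$, we have $3a_3<0.212$, and the right-hand side exceeds $0.214$.
\item For $j=4$, we have $4a_4<0.215$, and the right-hand side exceeds $0.223$.
\item For $j\ge5$, the right-hand side exceeds $0.23$. The sequence $ja_j$ is increasing, because its consecutive ratios are $(j+\frac14)(j+\frac34)/(j(j+1))$. Its limit is $1/(\pi\sqrt2)<0.226$.
\end{itemize}
Together with \eqref{eq:period}, this proves \eqref{eq:series}.
\end{proof}

\subsection{The index of the saddle solutions}
Let $u_k$ be the saddle solution of Lemma \ref{lem:saddle}, and put $V_0=3H^2-1$. The operator $-\partial_y^2+V_0$ on $\R$ is nonnegative, and its kernel is spanned by $H'$. Moreover, $V_0\to2$ at infinity.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item Fix $D>\pi$ and $L>0$. For $\ell\in[\pi,D]$, put $r_\ell=k\ell/\pi$. On the annulus $r_\ell\le|z|\le r_\ell+2L$, we have
\[
u_k(z)^2\ge g_\ell(r_\ell\arg z)^2-o(1)\qquad\text{as }k\to\infty,
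\]
uniformly in $\ell$ and $z$.
\item There are constants $h_0,c,C>0$ with the following property. If $k\ge3$ and $h:=x/2k\ge h_0$, then
\begin{align*}
|u_k(x,y)-H(y)|&\le Ce^{-ch}&&\text{for }|y|\le h,\\
3u_k(x,y)^2&\ge1&&\text{for }h\le|y|\le x\tan(\alpha/2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, it suffices to work in $\cS$. Consider a sequence $\ell_k\to\ell$. If $\ell=\pi$, then $g_{\ell_k}\to0$ and there is nothing to prove. Otherwise, $u_k(r_{\ell_k}+\cdot)$ subconverges to a solution $v\ge0$ in the strip $0<y<\ell$. It vanishes on the boundary and is nondecreasing in $x$.

Choose a rectangle, compactly contained in the strip, whose first Dirichlet eigenvalue is less than one. A small multiple of its first eigenfunction, extended by zero, is a subsolution. By Lemma \ref{lem:saddle}(2), $v$ lies above all its horizontal translates. Thus $\lim_{x\to-\infty}v$ is a positive solution of the one-dimensional Dirichlet problem on $(0,\ell)$. It must be $g_\ell$, and so $v\ge g_\ell$.

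(2) The second inequality follows from Lemma \ref{lem:saddle}(3). For the first, consider the rectangle $\mathcal R=[x-2h,x+2h]\times[0,2h]$. It lies in the half-sector $\{0\le\arg z\le\alpha/2\}$.

We first show that $\psi=H(y)-u_k$ tends to zero on $\mathcal R$ as $h\to\infty$, uniformly in $k$. For large $y$, this is Lemma \ref{lem:saddle}(3). For bounded $y$, any limit of horizontal translates of $u_k$ is a solution in the upper half-plane. It vanishes on the boundary, is monotone in $x$, and tends to one uniformly as $y\to\infty$. Its limits as $x\to\pm\infty$ both equal $H(y)$, so it equals $H(y)$.

Consequently, $\Delta\psi=V\psi$ in $\mathcal R$, where $V=H^2+Hu_k+u_k^2-1\ge V_0-o(1)$. The Dirichlet operator $-\partial_y^2+V_0$ on $(-1,\infty)$ is strictly positive. Let $\zeta$ be the bounded solution of
\[
-\zeta''+V_0\zeta=1,\qquad\zeta(-1)=0 .
\]
Then $\zeta\ge c>0$ on $[0,\infty)$, and $\zeta'$ is bounded. For a small fixed $\beta>0$ and all large $h$, the function
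\[
\Xi(x',y)=\zeta(y)\bigl(\cosh\beta(x'-x)+e^{\beta y}\bigr)
\]
is a positive strict supersolution in $\mathcal R$. Since $\psi=0$ for $y=0$, the maximum principle gives $|\psi|\le Ce^{-2\beta h}\,\Xi$. This proves the first inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:quartic}(2)]
Fix large numbers $D$ and $L$, and put $X=Dk/\pi$. We cut the plane into pieces and impose no boundary conditions on the test functions. Then $\ind(u_k)$ is at most the sum of the indices of $Q$ on the pieces.

\textbf{Step 1: The disk $|z|<k$.} Here we use only $W''(u_k)\ge-1$. By Weyl's law for the Neumann problem on the unit disk, this piece contributes at most $k^2/4+o(k^2)$.

\textbf{Step 2: The region $k<|z|<X-1$.} Divide it into annuli of equal width $L_k\in[L,2L]$. Consider the one with inner radius $k\ell/\pi$. As $k\to\infty$, its metric is uniformly asymptotic to that of a flat cylinder of height $L_k$ and circumference $2k\ell$. By Lemma \ref{lem:profile}(1), its index is at most that of
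\[
-\partial_r^2+L_\ell-o(1)
\]
on this cylinder, with Neumann conditions.

The operator $L_\ell$ has at most $C_Dk$ eigenvalues below one on the circle. Each eigenvalue $\lambda<o(1)$ gives at most $1+L_k\sqrt{o(1)-\lambda}/\pi$ negative directions. By Lemma \ref{lem:periodic}(1), the annulus contributes at most
\[
\tfrac12kL_k\sqrt{\Lambda(\ell)}+C_Dk\,(1+o(1)).
\]
There are at most $Dk/L$ annuli, and consecutive values of $\ell$ differ by $\pi L_k/k$. The total is therefore at most
\[
k^2\Bigl(\frac1{2\pi}\int_\pi^D\sqrt{\Lambda(\ell)}\,d\ell+\frac{C_D}L+o(1)\Bigr).
\]

\textbf{Step 3: The exterior.} Cut the region $|z|>X-1$ along the $2k$ bisectors, and consider the piece containing the positive $x$-axis. Its part in $\{x<X\}$ is uniformly bi-Lipschitz to a fixed rectangle, so it contributes at most $C_D$. It remains to treat
\[
\{x>X,\ |y|<x\tan(\alpha/2)\}.
\]

Let $q_h(f)=\int_{-h}^h(f_y^2+V_0f^2)\,dy$. For large $h$, we have $q_h(f_0)\ge c\|f_0\|_{H^1}^2$ whenever $\int_{-1}^1f_0=0$. Indeed, otherwise a weak limit would give a nonzero multiple of $H'$ with zero mean on $(-1,1)$.

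Write a general function as $f=f_0+tH'$, where $t$ is a fixed multiple of $a=\int_{-1}^1f\,dy$. Integration by parts gives $|q_h(f_0,H')|\le Ce^{-ch}\|f_0\|_{H^1}$ and $|q_h(H')|\le Ce^{-ch}$. Together with Lemma \ref{lem:profile}(2), this shows that on each vertical segment
\[
\int\bigl(f_y^2+W''(u_k)f^2\bigr)\,dy\ge-Ce^{-cx/k}a(x)^2 .
\]
Also $\int f_x^2\,dy\ge\frac12a'(x)^2$. So the index of this piece is at most that of
\[
\int_X^\infty\bigl(\tfrac12a'^2-Ce^{-cx/k}a^2\bigr)\,dx .
\]
Calogero's bound \cite{Cal} states that $-\partial_x^2-q$ on a half-line, with $q\ge0$ nonincreasing and a Dirichlet condition, has at most $\frac2\pi\int\sqrt q$ negative eigenvalues. Removing the boundary condition adds at most one. Thus the piece contributes at most $1+Cke^{-cD}$, where $c$ and $C$ are independent of $D$.

We add the three estimates, and let $k\to\infty$, then $L\to\infty$, then $D\to\infty$. By Lemma \ref{lem:periodic}(2),
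\[
\limsup_{k\to\infty}\frac{\ind(u_k)}{k^2}\le\frac14+\frac1{2\pi}\int_\pi^\infty\sqrt{\Lambda(\ell)}\,d\ell<\frac12 .\qedhere
\]
\end{proof}

\end{document}
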